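\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\ot}{\mathsf{o}}
\newcommand{\nd}{\mathsf{nd}}
\newcommand{\BT}{\mathsf{BT}}
\newcommand{\ord}{\mathit{ord}}
\newcommand{\true}{\mathit{true}}
\newcommand{\false}{\mathit{false}}
\newcommand{\inc}{\mathtt{i}}
\newcommand{\dn}[1]{{\downarrow_{#1}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
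\newcommand{\push}{\mathit{push}}
\newcommand{\pop}{\mathit{pop}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\EXP}[1]{$#1$\textsf{-EXPTIME}}

\title{Cost Automata, Unsafe Schemes, and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that model checking of higher-order recursion schemes against alternating B-automata is undecidable.
This answers a question of Barozzini, Clemente, Colcombet, and Parys, who proved decidability for safe schemes.
Undecidability holds for one fixed scheme of order $2$ with five rules, against automata with a single counter, no resets, and a trivial parity condition.
It also holds for one fixed automaton when the scheme varies, and it extends to the diagonal problem for trees.

For safe schemes of order $m$ we strengthen decidability to tight complexity bounds.
If the counters are hierarchical, or if their number is fixed, then the problem is \EXP{m}-complete for one-way automata and \EXP{(m+1)}-complete for two-way automata.
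\end{abstract}

\section{Introduction}

A \emph{recursion scheme} is a simply typed functional program whose output is a possibly infinite tree.
Verifying such a program amounts to deciding a property of this tree.
Knapik, Niwi\'nski, and Urzyczyn~\cite{KNU} showed how to do this for properties expressed in monadic second-order logic (MSO), provided that the scheme obeys a syntactic condition called \emph{safety}.
Ong~\cite{Ong} then removed the condition, and showed that model checking of order-$m$ schemes against alternating parity automata is \EXP{m}-complete.
Although unsafe schemes generate more trees than safe ones~\cite{ParysCollapse}, they are thus no harder to verify against regular properties.

\paragraph{Unboundedness problems.}
The same happened for several properties beyond MSO.
The \emph{diagonal problem} for words asks whether a language contains words in which all letters from a given set simultaneously occur arbitrarily often.
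It was solved first for safe schemes~\cite{HKO} and then for all schemes~\cite{CPSW}; its complexity is known~\cite{ParysDiagonal}, and a simpler algorithm exists in the safe case~\cite{BPW}.
Model checking of arbitrary schemes is also decidable for the logic WMSO+$\mathsf U$~\cite{ParysWMSOU} and for its extension with quantification over tuples~\cite{BadylParys}.

\paragraph{B-automata.}
Alternating \emph{B-automata}~\cite{Colcombet,ColcombetLoding,VandenBoom} are parity automata with counters, which accept a tree when the existential player can win while keeping the counters below some bound.
Barozzini, Clemente, Colcombet, and Parys~\cite{BCCP} proved that one can decide whether such an automaton, even a two-way one, accepts the tree generated by a safe scheme.
They used this to solve, for safe schemes, a diagonal problem for trees, in which the letters have to occur often on \emph{every} branch.
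They asked whether safety can be dropped from their theorem, and whether this diagonal problem is in \EXP{m} for schemes of order $m$.
Their algorithm comes without a complexity analysis.

To our knowledge these questions have remained open.
Recent work has settled other problems about schemes: the size of downward closures of indexed word languages~\cite{MMZ}, undecidability of tree equivalence, already for safe schemes~\cite{XiaoSun}, and the existence of unsafe word languages that are not context-sensitive~\cite{Uezato}.

\paragraph{Contributions.}
Our first and main contribution is that safety cannot be dropped (Theorem~\ref{thm:main}).
We exhibit a single scheme of order $2$ for which acceptance by B-automata is undecidable.
The order is optimal, since schemes of order at most $1$ are safe.
The scheme violates safety in just one subterm, and the automata need neither resets nor priorities.

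The proof has two ingredients.
One is that the scheme allows an automaton to express the existence of a \emph{finite} set of integer vectors closed under given disjunctive rules.
For this the scheme hands data to continuations, an idiom known from the simulation of inside-out by outside-in derivations~\cite{KobeleSalvati} and used also by Uezato~\cite{Uezato}.
The other is that such rules can describe tilings, even though they can neither decrement nor compare numbers.

Our second contribution is undecidability of the diagonal problem for trees, for schemes of order $2$ and a single letter (Theorem~\ref{thm:diagonal}).
The same reduction gives a fixed one-state B-automaton whose model-checking problem is undecidable.

Our third contribution sharpens the theorem of Barozzini et al.\ in the case that remains decidable (Theorem~\ref{thm:safe}).
For safe schemes, and for hierarchical counters or a fixed number of counters, we obtain matching upper and lower bounds: B-automata cost no more than parity automata.
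Here we extend Walukiewicz's reduction for pushdown games~\cite{Walukiewicz} to counters, using the quantitative view of Safra's construction due to Colcombet and Fijalkow~\cite{ColcombetFijalkow}.
The closest earlier results are the translation of two-way into one-way B-automata~\cite{BCKPV}, on which~\cite{BCCP} relies, and the solution of boundedness games on ordinary pushdown graphs~\cite{ChatterjeeFijalkow}.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes the definitions.
Section~\ref{sec:main} proves undecidability of model checking, and Section~\ref{sec:diagonal} transfers it to the diagonal problem.
Section~\ref{sec:safe}, which is independent of these two, deals with safe schemes.
Section~\ref{sec:conclusions} lists what is left open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Recursion schemes.}
Types are built from the ground type $\ot$ using $\to$.
Their \emph{order} is given by $\ord(\ot)=0$ and $\ord(\alpha\to\beta)=\max(\ord(\alpha)+1,\ord(\beta))$.
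A letter of rank $r$ is a constant taking $r$ arguments of type $\ot$.
A \emph{recursion scheme} $\Gg$ has a finite ranked alphabet, finitely many typed nonterminals, an initial nonterminal $\sy S$ of type $\ot$, and one rule $X\,x_1\dots x_k\to M$ for every nonterminal $X$.
Here $M$ is a term of type $\ot$ built by application from letters, nonterminals, and the parameters $x_1,\dots,x_k$.
The order of $\Gg$ is the largest order of a nonterminal.
The scheme is \emph{safe} if, whenever a term $L$ occurs as an argument in a right-hand side, all parameters occurring in $L$ have order at least $\ord(L)$.

Let $M$ be a term of type $\ot$ without parameters.
If rewriting the head of $M$ leads to $a\,M_1\dots M_r$ for a letter $a$, then the tree $\BT(M)$ has root $a$ and subtrees $\BT(M_1),\dots,\BT(M_r)$.
Otherwise $\BT(M)$ is a leaf labeled by a special letter $\bot$.
The tree \emph{generated} by $\Gg$ is $\BT(\Gg)=\BT(\sy S)$.

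\paragraph{Languages of finite trees.}
A distinguished letter $\nd$ of rank $2$ stands for nondeterministic choice.
The language $\Ll(\Gg)$ consists of those finite trees without $\nd$ and $\bot$ that arise from $\BT(\Gg)$ by repeatedly replacing a subtree $\nd\,T_1\,T_2$ with $T_1$ or with $T_2$.
For a set of letters $\Sigma$, a language is \emph{$\Sigma$-diagonal} if for every $n$ it contains a tree in which every branch carries at least $n$ occurrences of every letter of $\Sigma$.
Deciding this is the \emph{diagonal problem}.

\paragraph{Alternating B-automata.}
A \emph{B-automaton} $\Aa$ has finitely many states, each with a priority in $\Nat$, an initial state, finitely many counters, and a transition function $\delta$.
For a state $q$ and a letter $a$, the transition $\delta(q,a)$ is a positive Boolean combination of $\true$, $\false$, and triples consisting of a direction, an action, and a state.
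The direction is $\dn i$ (to the $i$-th child), $\circlearrowleft$ (stay), or $\uparrow$ (to the parent).
The action says for every counter whether it is incremented, reset, or left unchanged.
The automaton is \emph{one-way} if it does not use $\uparrow$.

Acceptance of a tree is defined by a game that starts at the root, in the initial state, with all counters equal to $0$.
Eve resolves disjunctions, Adam resolves conjunctions, and the resulting triple is executed; going up from the root counts as $\false$.
A play is \emph{$n$-winning} if no counter ever exceeds $n$, and either the play ends in $\true$, or it is infinite and the largest priority seen infinitely often is even.
Eve \emph{$n$-wins} if she has a strategy all of whose plays are $n$-winning.
The tree is then \emph{$n$-accepted}, and it is \emph{accepted} if it is $n$-accepted for some $n$.

A \emph{distance automaton} is a one-way B-automaton with one counter, no resets, and all priorities equal to $0$.
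We write its triples as $(\dn i,\inc,q)$ if they increment the counter, and as $(\dn i,q)$ otherwise.
The constants $\true$ and $\false$, absent from~\cite{BCCP}, are only a convenience.
They can be replaced by states of priority $0$ that stay in place forever, respectively without and with incrementing.

\section{Model-checking unsafe recursion schemes against B-automata}\label{sec:main}

Consider letters $\sy c$ of rank $0$, $\sy e,\sy s$ of rank $1$, $\sy b,\sy f,\sy h$ of rank $2$, and $\sy g$ of rank $3$.
Let $\Uu$ be the following scheme, in which $K$ has type $\ot\to\ot$, and $x,y,z$ have type $\ot$:
\begin{align*}
\sy S&\to \sy F\,\sy e,\\
\sy F\,K&\to \sy f\,(K\,\sy c)\,(\sy F\,(\sy A\,K)),\\
\sy A\,K\,x&\to \sy F\,(\sy B\,K\,x),\\
\sy B\,K\,x\,y&\to \sy g\,x\,y\,(\sy G\,K\,(\sy b\,x\,y)),\\
\sy G\,K\,z&\to \sy h\,(K\,z)\,(\sy G\,K\,(\sy s\,z)).
\end{align*}
It has order $2$.
The only violation of safety is the argument $\sy B\,K\,x$, which has order $1$ and contains the order-$0$ parameter $x$.
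A letter appears at the head of every ground term after at most two rewriting steps, so $\BT(\Uu)$ does not contain $\bot$.
This section is devoted to our main theorem:

\begin{theorem}\label{thm:main}
It is undecidable, and in fact $\Sigma^0_1$-complete, whether a given distance automaton accepts $\BT(\Uu)$.
\end{theorem}

The proof goes through an intermediate problem.
Fix a finite set of \emph{predicates}, one of which is called $R$.
A \emph{fact} is an expression $P(n_1,n_2,n_3,n_4)$, where $P$ is a predicate and $n_1,\dots,n_4\in\Nat$ are its \emph{coordinates}.
A \emph{clause} has the form
\[
P(x_1,x_2,x_3,x_4)\land P'(y_1,y_2,y_3,y_4)\ \Rightarrow\ H_1\lor\dots\lor H_r .
\]
The eight variables are distinct.
Each \emph{head} $H_j$ is a predicate applied to four expressions, each of which is $0$, $z$, or $z+1$ for one of these variables $z$.
For facts $u,v$, let $H_j[u,v]$ be the fact obtained by substituting the coordinates of $u$ for $x_1,\dots,x_4$ and those of $v$ for $y_1,\dots,y_4$.
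The clause \emph{applies} to $(u,v)$ if $u$ has predicate $P$ and $v$ has predicate $P'$.

A \emph{clause system} is a finite set of clauses.
A \emph{solution} of the system is a \emph{finite} set $X$ of facts such that $R(0,0,0,0)\in X$ and, for all $u,v\in X$, every clause that applies to $(u,v)$ has a head $H$ with $H[u,v]\in X$.

\begin{lemma}\label{lem:tiling}
It is $\Sigma^0_1$-hard to decide whether a given clause system has a solution.
\end{lemma}

\begin{lemma}\label{lem:automaton}
Given a clause system, one can construct a distance automaton, moving only downwards, that accepts $\BT(\Uu)$ if and only if the system has a solution.
\end{lemma}

The two lemmas give the hardness part of Theorem~\ref{thm:main}.
Membership in $\Sigma^0_1$ holds for all schemes and all B-automata: for each $n$, being $n$-accepted is an MSO property of the tree, and is therefore decidable by Ong's theorem~\cite{Ong}.
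It remains to prove the lemmas.

\subsection{From tilings to clause systems}

A \emph{domino system} is a finite set $D$ of tiles with two relations $\mathit{Hor},\mathit{Ver}\subseteq D\times D$.
A \emph{periodic tiling} is a function $\tau\colon\mathbb Z_\ell\times\mathbb Z_\ell\to D$, for some $\ell\geq1$, such that $(\tau(i,j),\tau(i+1,j))\in\mathit{Hor}$ and $(\tau(i,j),\tau(i,j+1))\in\mathit{Ver}$ for all $i,j$.
Existence of a periodic tiling is $\Sigma^0_1$-complete, by a theorem of Gurevich and Koryakov~\cite{GK} (see also~\cite{BGG}).

Clauses are monotone, so whatever they assert about a number they may as well assert about all smaller numbers.
For this reason we do not use numbers as indices of rows and columns.
We use the corners of a staircase, which are pairwise incomparable.

\paragraph{Staircases.}
We abbreviate $R(s,t,0,0)$ to $R(s,t)$.
For pairs $p=(p_1,p_2)$ and $r=(r_1,r_2)$ let
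\begin{align*}
\mathit{Max}(p)&=\{R(p_1+1,p_2),\ R(p_1,p_2+1)\},&
\mathit{Same}(p,r)&=\{R(p_1+1,r_2),\ R(r_1+1,p_2)\},\\
\mathit{Next}(p,r)&=\{R(r_1,p_2),\ R(p_1+1,r_2+1)\},&
\mathit{Wrap}(p,r)&=\{R(p_1+1,0),\ R(0,r_2+1)\}.
\end{align*}
A \emph{staircase} is a finite nonempty set $E\subseteq\Nat^2$ that is downward closed in the coordinatewise order.
We list its maximal elements as $c_i=(a_i,b_i)$ for $0\leq i<\ell$, so that $a_0<\dots<a_{\ell-1}$ and $b_0>\dots>b_{\ell-1}$.
We say that $E$ \emph{avoids} one of the sets above if $(s,t)\notin E$ for both elements $R(s,t)$ of that set.

\begin{claim}\label{cl:stairs}
A point $p\in E$ is maximal if and only if $E$ avoids $\mathit{Max}(p)$. Moreover,
\begin{enumerate}
\item $E$ avoids $\mathit{Same}(c_i,c_j)$ if and only if $i=j$;
\item $E$ avoids $\mathit{Next}(c_i,c_j)$ if and only if $j=i+1$;
\item $E$ avoids $\mathit{Wrap}(c_i,c_j)$ if and only if $i=\ell-1$ and $j=0$.
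\end{enumerate}
\end{claim}

\begin{proof}
The first statement holds because $E$ is downward closed.
For $\varepsilon,\varepsilon'\in\{0,1\}$, the point $(a_i+\varepsilon,b_j+\varepsilon')$ lies below $c_k$ exactly when $i+\varepsilon\leq k\leq j-\varepsilon'$.
Hence
\[
(a_i+\varepsilon,\,b_j+\varepsilon')\in E\iff i+\varepsilon+\varepsilon'\leq j .
\]
Thus the two elements of $\mathit{Same}(c_i,c_j)$ express $i<j$ and $j<i$, and those of $\mathit{Next}(c_i,c_j)$ express $j\leq i$ and $j\geq i+2$.
Similarly, the elements of $\mathit{Wrap}(c_i,c_j)$ express $i<\ell-1$ and $j>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tiling}]
Given a domino system, we take as predicates $R$ and all tiles.
Write $p=(x_1,x_2)$, $p'=(x_3,x_4)$, $r=(y_1,y_2)$, $r'=(y_3,y_4)$, and let
$M=\mathit{Max}(p)\cup\mathit{Max}(p')\cup\mathit{Max}(r)\cup\mathit{Max}(r')$.
The clauses are the following, where $d,d'\in D$ and $Z\in\{\mathit{Next},\mathit{Wrap}\}$:
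\begin{align}
R(p,p')\land R(r,r')&\Rightarrow\textstyle\bigvee_{d\in D}d(p,r),\label{eq:cover}\\
d(p,p')\land d'(r,r')&\Rightarrow\textstyle\bigvee\big(M\cup Z(p,r)\cup\mathit{Same}(p',r')\big)&&\text{if }(d,d')\notin\mathit{Hor},\label{eq:hor}\\
d(p,p')\land d'(r,r')&\Rightarrow\textstyle\bigvee\big(M\cup\mathit{Same}(p,r)\cup Z(p',r')\big)&&\text{if }(d,d')\notin\mathit{Ver}.\label{eq:ver}
\end{align}

Suppose that $X$ is a solution.
Order facts with the same predicate coordinatewise.
If $u\leq u'$ and $v\leq v'$, then the same clauses apply to $(u,v)$ and to $(u',v')$, and $H[u,v]\leq H[u',v']$ for every head $H$.
So the downward closure of $X$ is again a solution, and we may assume that $X$ is downward closed.
Then $E=\{(s,t)\mid R(s,t)\in X\}$ is a staircase; let $c_0,\dots,c_{\ell-1}$ be its maximal elements.
By~\eqref{eq:cover}, for all $i,j$ there is a tile $d$ with $d(c_i,c_j)\in X$; call it $\tau(i,j)$.
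Let $i'=(i+1)\bmod\ell$, $d=\tau(i,j)$, and $d'=\tau(i',j)$.
If $(d,d')\notin\mathit{Hor}$, apply~\eqref{eq:hor} to $d(c_i,c_j)$ and $d'(c_{i'},c_j)$, with $Z=\mathit{Wrap}$ if $i=\ell-1$ and $Z=\mathit{Next}$ otherwise.
By Claim~\ref{cl:stairs} no head is in $X$, a contradiction.
The vertical condition follows from~\eqref{eq:ver} in the same way, so $\tau$ is a periodic tiling.

Conversely, let $\tau\colon\mathbb Z_\ell\times\mathbb Z_\ell\to D$ be a periodic tiling.
Take the staircase $E=\{(s,t)\mid s+t<\ell\}$, whose maximal elements are $c_i=(i,\ell-1-i)$.
Let $X$ consist of the facts $R(s,t)$ for $(s,t)\in E$, and of all facts below $d(c_i,c_j)$ for $d=\tau(i,j)$.
Clause~\eqref{eq:cover} is satisfied since every point of $E$ lies below a maximal one.
Suppose that an instance of~\eqref{eq:hor} or~\eqref{eq:ver} has both premises but no head in $X$.
The four points $p,p',r,r'$ are in $E$, so by Claim~\ref{cl:stairs} they are maximal.
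Therefore $d$ and $d'$ are the tiles that $\tau$ puts in the corresponding cells.
By the claim again, the second cell is the horizontal, respectively vertical, successor of the first.
This contradicts the fact that $\tau$ is a tiling.
\end{proof}

\subsection{From clause systems to automata}

The idea behind $\Uu$ is as follows.
Ground terms encode facts, and a term $K$ of type $\ot\to\ot$ stands for the set of those facts on which Eve wins when they are passed to $K$.
The term $\sy F\,K$ asserts that this set contains a solution.
Two nested calls of $\sy F$ let Adam obtain two facts $x$ and $y$.
He then chooses a clause, Eve chooses a head, and the resulting fact is passed to $K$.
Unsafety is what keeps $x$ available while $y$ is being produced.

Fix a clause system.
Without changing its solutions, we add for all predicates $P,P'$ the \emph{trivial clauses}
\[
P(\bar x)\land P'(\bar y)\Rightarrow P(\bar x)\qquad\text{and}\qquad P(\bar x)\land P'(\bar y)\Rightarrow P'(\bar y).
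\]
Let $H_0,\dots,H_{J-1}$ list all heads of all clauses.

\paragraph{Codes and continuations.}
We define \emph{codes} $t$, and the facts $\sem t$ that they denote, by induction.
The leaf $\sy c$ is a code, with $\sem{\sy c}=R(0,0,0,0)$.
If $t,t'$ are codes and $j<J$, then $\sy s^j(\sy b\,t\,t')$ is a code, denoting $H_j[\sem t,\sem{t'}]$.
\emph{Continuations} are also defined by induction: $\sy e$ is a continuation, and if $K$ is a continuation and $t$ a code, then $\sy A\,K$ and $\sy B\,K\,t$ are continuations.

\paragraph{The automaton.}
The initial state is $\sy q$.
The other states are $\sy{go}_j$, $\sy{not}_{P,j}$, and $\sy{val}_{i,j}$, where $j<J$, $P$ is a predicate, and $1\leq i\leq4$.
Writing $P_C,P'_C$ for the predicates in the premises of a clause $C$, we put
\begin{gather*}
\delta(\sy q,\sy f)=(\dn1,\sy q)\land(\dn2,\sy q),\qquad
\delta(\sy q,\sy e)=\bigwedge_{i=1}^4(\dn1,\sy{val}_{i,0}),\\
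\delta(\sy q,\sy g)=\bigwedge_{C}\Big((\dn1,\sy{not}_{P_C,0})\lor(\dn2,\sy{not}_{P'_C,0})\lor\bigvee_{H_j\text{ a head of }C}(\dn3,\sy{go}_j)\Big),\\
\delta(\sy{go}_0,\sy h)=(\dn1,\sy q),\qquad\delta(\sy{go}_{j+1},\sy h)=(\dn2,\sy{go}_j).
\end{gather*}
On the letter $\sy s$, the states $\sy{not}_{P,j}$ and $\sy{val}_{i,j}$ with $j<J-1$ move down and increase their index $j$ by one.
On $\sy b$ and $\sy c$ they behave as follows:
\begin{itemize}
\item $\delta(\sy{not}_{P,j},\sy b)=\true$ if the predicate of $H_j$ is not $P$, and $\delta(\sy{not}_{P,0},\sy c)=\true$ if $P\neq R$;
\item $\delta(\sy{val}_{i,0},\sy c)=\true$, and $\delta(\sy{val}_{i,j},\sy b)$ depends on the $i$-th expression of $H_j$.
It is $\true$ for $0$, it is $(\dn1,\sy{val}_{k,0})$ for $x_k$, and it is $(\dn1,\inc,\sy{val}_{k,0})$ for $x_k+1$.
For $y_k$ and $y_k+1$ we use $\dn2$ in place of $\dn1$.
\end{itemize}
All remaining transitions are $\false$.

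On a code $t$, the run from $\sy{not}_{P,0}$ ends in $\true$ exactly when the predicate of $\sem t$ is not $P$.
By induction on $t$, the run from $\sy{val}_{i,0}$ ends in $\true$, and its number of increments is the $i$-th coordinate of $\sem t$.
Finally, from the root of $\BT(\sy G\,K\,z)$ the state $\sy{go}_j$ leads to the root of $\BT(K\,(\sy s^jz))$ in state $\sy q$.

Call a term $M$ \emph{$n$-good} if the automaton $n$-accepts $\BT(M)$.
Only the states $\sy{val}_{i,j}$ increment the counter.
So for every continuation $K$ and all codes $t,t'$, the rules of $\Uu$ give:
\begin{enumerate}
\item[(G1)] $\sy e\,t$ is $n$-good if and only if all coordinates of $\sem t$ are at most $n$;
\item[(G2)] $\sy F\,K$ is $n$-good if and only if both $K\,\sy c$ and $\sy F\,(\sy A\,K)$ are;
\item[(G3)] $\sy A\,K\,t$ is $n$-good if and only if $\sy F\,(\sy B\,K\,t)$ is;
\item[(G4)] $\sy B\,K\,t\,t'$ is $n$-good if and only if every clause that applies to $(\sem t,\sem{t'})$ has a head $H_j$ such that $K\,(\sy s^j(\sy b\,t\,t'))$ is $n$-good.
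\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:automaton}]
Suppose first that $X$ is a solution, and let $n$ bound all coordinates in $X$.
Call a code \emph{proper} if it denotes a fact of $X$.
Call a continuation proper if it is built from $\sy e$ by steps $K\mapsto\sy A\,K$, and $K\mapsto\sy B\,K\,t$ with $t$ proper.
Eve maintains the following invariant: whenever the play is in state $\sy q$, the current subtree is $\BT(\sy F\,K)$ or $\BT(K\,t)$ with $K$ and $t$ proper.
This holds initially.
From $\sy F\,K$ Adam moves to $K\,\sy c$ or to $\sy F\,(\sy A\,K)$, and both satisfy the invariant.
The term $\sy A\,K\,t$ generates the same tree as $\sy F\,(\sy B\,K\,t)$, so it falls under the previous case.
At $\sy B\,K\,t\,t'$ Adam chooses a clause.
If it does not apply to $(\sem t,\sem{t'})$, Eve wins through a state $\sy{not}_{P,0}$.
Otherwise she chooses a head $H_j$ with $H_j[\sem t,\sem{t'}]\in X$, and the play reaches $K\,(\sy s^j(\sy b\,t\,t'))$, as required.
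At $\sy e\,t$ the play ends in $\true$ after at most $n$ increments.
Infinite plays contain no increments and satisfy the parity condition.
Hence $\BT(\Uu)$ is $n$-accepted.

Suppose now that $\BT(\Uu)$ is $n$-accepted, that is, $\sy F\,\sy e$ is $n$-good.
The difficulty is that Eve may rely on different sets of facts in different calls of $\sy F$.
We overcome it by looking at a call where her set is smallest.
For a continuation $K$ let
\[
W(K)=\{\sem t\mid t\text{ is a code and }K\,t\text{ is $n$-good}\}.
\]
By (G1), the set $W(\sy e)$ is finite.
Among all continuations $K$ for which $\sy F\,K$ is $n$-good, choose one with $W(K)$ of least cardinality, and let $X=W(K)$.
Then $X$ is finite, and it contains $R(0,0,0,0)$ by (G2).
Applying (G4) to the trivial clauses, we get
\begin{equation}\label{eq:trivial}
\text{if $\sy B\,K\,t\,t'$ is $n$-good, then }\sem t\in X\text{ and }\sem{t'}\in X.
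\end{equation}
If $\sy A\,K\,t$ is $n$-good, then so is $\sy B\,K\,t\,\sy c$, by (G3) and (G2).
Thus $W(\sy A\,K)\subseteq X$ by~\eqref{eq:trivial}.
Since $\sy F\,(\sy A\,K)$ is $n$-good by (G2), minimality gives $W(\sy A\,K)=X$.

Take any $u,v\in X$.
As $u\in W(\sy A\,K)$, there is a code $t$ of $u$ such that $\sy A\,K\,t$ is $n$-good.
Then $\sy F\,(\sy B\,K\,t)$ is $n$-good by (G3), and $W(\sy B\,K\,t)\subseteq X$ by~\eqref{eq:trivial}.
Using minimality once more, $W(\sy B\,K\,t)=X$.
So there is a code $t'$ of $v$ such that $\sy B\,K\,t\,t'$ is $n$-good.
By (G4), every clause that applies to $(u,v)$ has a head $H_j$ with $H_j[u,v]\in W(K)=X$.
Therefore $X$ is a solution.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.
Distance automata are weak B-automata, and these can be effectively translated into weak cost monadic logic (WCMSO)~\cite{VandenBoom}.
We thus obtain:

\begin{corollary}
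It is undecidable whether a given WCMSO sentence accepts $\BT(\Uu)$.
\end{corollary}

\begin{remark}
Acceptance by B-automata is decidable for every tree generated by a safe scheme~\cite{BCCP}.
Hence no safe scheme, of any order, generates $\BT(\Uu)$.
This is a new proof of Parys's theorem~\cite{ParysCollapse} that some tree of order $2$ lies outside the whole safe hierarchy.
\end{remark}

\section{The diagonal problem for unsafe recursion schemes}\label{sec:diagonal}

We now move the input from the automaton into the scheme.
In this section the output alphabet consists of $\nd$, a letter $\sy m$ of rank $2$, a letter $\sy a$ of rank $1$, and the leaf $\sy c$.
Let $\Aa_0$ be the distance automaton with a single state $\sy p$ and with transitions
\begin{align*}
\delta(\sy p,\nd)&=(\dn1,\sy p)\land(\dn2,\sy p),&\delta(\sy p,\sy a)&=(\dn1,\inc,\sy p),\\
\delta(\sy p,\sy m)&=(\dn1,\sy p)\lor(\dn2,\sy p),&\delta(\sy p,\sy c)&=\true.
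\end{align*}

\begin{theorem}\label{thm:diagonal}
Given a recursion scheme $\Gg$ of order $2$ over this alphabet, it is undecidable whether $\Ll(\Gg)$ is $\{\sy a\}$-diagonal, and it is undecidable whether $\Aa_0$ accepts $\BT(\Gg)$.
\end{theorem}

\begin{proof}
Let $\Aa$ be an automaton given by Lemma~\ref{lem:automaton}, with states $1,\dots,r$.
We use the usual product construction to obtain a scheme $\Gg$ generating the acceptance game of $\Aa$ on $\BT(\Uu)$.
Translate types by $\ot^\circ=\ot$ and $(\alpha\to\beta)^\circ=\alpha^\circ\to\dots\to\alpha^\circ\to\beta^\circ$, with $r$ copies of $\alpha^\circ$; this preserves orders.
For every nonterminal, parameter, or letter $Z$ of $\Uu$ of type $\alpha$, and every state $q$, introduce a symbol $Z_q$ of type $\alpha^\circ$.
Extend this to terms by $(M\,N)_q=M_q\,N_1\dots N_r$.
A rule $X\,x_1\dots x_k\to M$ gives the rules $X_q\,x_{1,1}\dots x_{k,r}\to M_q$.
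For a letter $z$ of rank $k$, the symbol $z_q$ is a nonterminal with the rule
\[
z_q\,x_{1,1}\dots x_{k,r}\to\nd\,\sy c\,[\delta(q,z)],
\]
where
\begin{align*}
[\varphi\land\psi]&=\nd\,[\varphi]\,[\psi],&[(\dn i,q')]&=x_{i,q'},&[\true]&=\sy c,\\
[\varphi\lor\psi]&=\sy m\,[\varphi]\,[\psi],&[(\dn i,\inc,q')]&=\sy a\,x_{i,q'},&[\false]&=\Omega,
\end{align*}
and where $\Omega$ has the rule $\Omega\to\nd\,\sy c\,(\sy a\,\Omega)$.
The initial nonterminal is $\sy S_q$ for the initial state $q$.

If $M$ rewrites at the head to $z\,M^1\dots M^k$, then $M_q$ rewrites to $\nd\,\sy c\,[\delta(q,z)]$ with $(M^i)_{q'}$ substituted for $x_{i,q'}$.
Consequently $\BT(\Gg)$ is the tree of the acceptance game, with Adam's choices labeled by $\nd$, Eve's by $\sy m$, and increments by $\sy a$.
There are two modifications: Adam may stop the play before any transition, and at $\false$ he may collect as many increments as he likes.
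Neither affects whether Eve $n$-wins.
So $\Aa_0$ accepts $\BT(\Gg)$ if and only if $\Aa$ accepts $\BT(\Uu)$.

The trees in $\Ll(\Gg)$ are exactly the trees of those strategies of Adam in the modified game all of whose plays are finite.
By determinacy of reachability games, Eve fails to $n$-win if and only if Adam can force $n+1$ increments.
He can then stop, and by K\"onig's lemma the tree of his strategy is finite.
Thus Eve fails to $n$-win if and only if some tree in $\Ll(\Gg)$ has more than $n$ letters $\sy a$ on every branch.
It follows that $\Ll(\Gg)$ is $\{\sy a\}$-diagonal if and only if $\Aa$ does not accept $\BT(\Uu)$.
We conclude by Lemmas~\ref{lem:tiling} and~\ref{lem:automaton}.
\end{proof}

\begin{remark}
The quantification over all branches is essential.
If occurrences are counted in the whole tree, the problem is decidable for all schemes~\cite{CPSW,ParysDiagonal}.
\end{remark}

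\section{Complexity for safe recursion schemes}\label{sec:safe}

A B-automaton with counters $1,\dots,k$ is \emph{hierarchical} if every action either does nothing, or increments or resets some counter $j$ while resetting the smaller counters and leaving the larger ones unchanged.
The main theorem of this section is the following:

\begin{theorem}\label{thm:safe}
Fix $m\geq1$, and consider B-automata that are hierarchical or have a fixed number of counters.
Deciding whether such an automaton accepts the tree generated by a safe scheme of order $m$ is \EXP{m}-complete for one-way automata, and \EXP{(m+1)}-complete for two-way automata.
For unrestricted B-automata the upper bounds hold with one more exponential.
\end{theorem}

\paragraph{Costs.}
We encode a hierarchical action by a number, called its \emph{cost}: $0$ for doing nothing, $2j-1$ for incrementing counter $j$, and $2j$ for resetting it.
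The \emph{value} of a sequence of costs is the supremum, over odd $a$, of the number of occurrences of $a$ in a factor containing nothing larger than $a$.
This is the supremum of the counter values along the sequence.
Note that the value of a finite sequence does not change when the sequence is reversed.

\paragraph{Pushdown games.}
A stack of order $0$ is a symbol, and a stack of order $j\geq1$ is a nonempty sequence of stacks of order $j-1$.
The operation $\push_j$ duplicates the last element of the topmost order-$j$ stack, and $\pop_j$ removes it, being undefined if it is the only one.
There are also operations rewriting the top symbol.

A \emph{pushdown game} of order $m$ has finitely many states, each owned by Eve or Adam, and is played on a stack of order $m$ that initially holds one symbol.
A rule is applicable in a given state with a given top symbol.
It specifies a new state, an operation, and a \emph{label} from $\Lambda=\{0,\dots,2k\}\times\{0,\dots,d\}$, consisting of a cost and a priority.
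Some rule is always applicable, and Eve loses if an undefined operation is attempted.
A play is $n$-winning if its costs have value at most $n$ and its priorities satisfy the parity condition.
Eve \emph{wins} if she $n$-wins for some $n$.
The numbers $k,d\geq1$ count in unary towards the size of the game.
A game of order $0$ has a finite arena.

\begin{fact}\label{fact:finite}
A pushdown game of order $0$ and size $s$ can be solved in time $s^{O(k+d)}$.
\end{fact}

\begin{proof}
Consider the Streett condition saying that the largest cost and the largest priority seen infinitely often are both even.
Every $n$-winning play satisfies it.
Conversely, if Eve can enforce it, then she can do so with finite memory.
In the product of the arena with such a strategy, no reachable cycle has an odd largest cost, so the value of every play is bounded by the size of the product.
The condition has at most $k+d$ pairs, and Streett games of size $s$ with $p\leq s$ pairs are solvable in time $s^{O(p)}$~\cite{PitermanPnueli}.
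\end{proof}

We need two lemmas.
A \emph{layered graph of width $w$} is a sequence of pairs $(E_i,F_i)$ with $F_i\subseteq E_i\subseteq\{1,\dots,w\}^2$.
We view $E_i$ as a set of edges from layer $i$ to layer $i+1$, and call the edges in $F_i$ \emph{marked}.
The \emph{weight} of the graph is the supremum of the number of marked edges on a finite path, starting in any layer.
The first lemma is a form of the quantitative Safra construction of Colcombet and Fijalkow~\cite{ColcombetFijalkow}; Appendix~\ref{app} proves the version that we use.

\begin{lemma}\label{lem:safra}
For every $w$ one can construct in time $2^{\poly(w)}$ a deterministic transducer that reads a layered graph of width $w$ and outputs one cost from $\{0,\dots,2w\}$ per layer.
The value $n$ of the output is at most the weight of the graph, and if $n$ is finite then the weight is bounded by a function of $n$ and $w$.
\end{lemma}

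\begin{lemma}\label{lem:reduce}
Given a pushdown game of order $m\geq1$ and size $s$, one can construct in time $2^{\poly(s)}$ a pushdown game of order $m-1$ with the same winner, whose costs and priorities are at most $\poly(s)$.
\end{lemma}

We postpone the proof of Lemma~\ref{lem:reduce}, and first derive the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:safe}]
Applying Lemma~\ref{lem:reduce} $m$ times to a game of order $m$ gives a finite game of $m$-fold exponential size, in which $k+d$ is only $(m-1)$-fold exponential.
By Fact~\ref{fact:finite}, games of order $m$ can thus be solved in \EXP{m}.

Safe schemes of order $m$ generate the same trees as deterministic pushdown automata of order $m$~\cite[Theorems 5.1 and 5.3]{KNU}; the assumption of homogeneous types made there is removed in~\cite{ParysHomogeneous}.
For fixed $m$ these translations take polynomial time.
Before translating, we prefix every right-hand side with a fresh unary letter $\bullet$, so that divergence produces an infinite $\bullet$-path.
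We adapt the B-automaton accordingly: its priorities are raised by $2$, and it skips $\bullet$-nodes with priority $1$.
Eve may instead declare that the $\bullet$-path ahead is infinite, and then Adam either verifies this or continues as in a leaf labeled by $\bot$.

For a hierarchical one-way automaton, the acceptance game is now a pushdown game of order $m$ and of polynomial size.
Its positions combine a state of the automaton, or a subformula of a transition, with a configuration of the tree generator; auxiliary moves have label $(0,0)$.
For a two-way automaton we use order $m+1$.
Before going down we record the state of the generator in the top symbol and perform $\push_{m+1}$, and we go up by $\pop_{m+1}$.

If the automaton is not hierarchical, consider the layered graph whose vertices are the counters.
In each step a counter has an edge to itself unless it is reset, and this edge is marked if the counter is incremented.
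The weight of this graph is the supremum of the counter values.
So we can take the product of the game with the transducer of Lemma~\ref{lem:safra}, and use its outputs as costs.
The transducer has constant size for a fixed number of counters, and exponential size in general.
This proves all the upper bounds.

The lower bounds need no counters.
Reachability games of order $m$ are \EXP{m}-hard~\cite{CachatWalukiewicz}.
For a given stack alphabet, let $T$ be the tree of all executable sequences of operations on order-$m$ stacks, including an idle operation $\#$.
Label each node by the last operation and the top symbol.
This tree is generated by a deterministic pushdown automaton of order $m$ and polynomial size, which annotates stack symbols in order to know which pops are defined.
Hence it is generated by a safe order-$m$ scheme of polynomial size.
A one-way automaton on $T$ simulates a game of order $m$ directly.
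A two-way automaton simulates a game of order $m+1$: for $\push_{m+1}$ it goes to the $\#$-child, and for $\pop_{m+1}$ it climbs to the parent of the closest $\#$-node on the path to the root.
\end{proof}

The theorem also bounds the complexity of the diagonal problem:

\begin{corollary}
For safe schemes of order $m\geq1$ the diagonal problem is in \EXP{(m+1)}, and for every fixed $\Sigma$ it is in \EXP{m}.
\end{corollary}

\begin{proof}
Take the distance automaton whose states are the sets $\Delta\subseteq\Sigma$, with $\Sigma$ initial.
At $\nd$ Adam chooses a child, and at $\bot$ Eve wins.
At any other inner node, the counter is incremented if the letter is in $\Delta$, and Eve chooses a child and a subset of $\Delta$ as the new state.
At any other leaf Eve wins if and only if $\Delta\neq\emptyset$.
We claim that the automaton accepts $\BT(\Gg)$ exactly when $\Ll(\Gg)$ is not $\Sigma$-diagonal.
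We count letters in inner nodes only, which does not affect diagonality.

If Eve $n$-wins, let Adam follow a tree of $\Ll(\Gg)$.
The play traces a branch of this tree on which every letter of the final, nonempty set $\Delta$ occurs at most $n$ times.
Conversely, suppose that $n\geq1$ witnesses that the language is not diagonal.
By K\"onig's lemma, Adam cannot force reaching a leaf other than $\bot$ after $n$ occurrences of every letter of $\Sigma$.
So Eve can prevent this.
She does so, keeping in $\Delta$ the letters seen fewer than $n$ times, and the counter never exceeds $n|\Sigma|$.
\end{proof}

\subsection{Reducing the order}

It remains to prove Lemma~\ref{lem:reduce}.
Let $\Pp$ be a game of order $m$ with state set $Q$.
We write $\lambda\lor\mu$ for the coordinatewise maximum (the \emph{join}) of two labels, and $0$ for the label $(0,0)$.
By splitting rules, we may assume that every rule performing $\push_m$ or $\pop_m$ has label $0$ and is the only rule applicable where it is used.
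The other rules are \emph{ordinary}.
A \emph{call} is the part of a play from a $\push_m$ to the matching $\pop_m$, or the whole rest of the play if there is no such pop.
The \emph{outcome} of a finished call consists of the state after the pop and the join of all labels in the call.
A finished call leaves the stack unchanged.

\paragraph{The game with obligations.}
We define a game $\Pp^\flat$ with positions $(q,O,\gamma)$, where $q\in Q$, $\gamma$ is a stack of order $m-1$, and $O\subseteq Q\times\Lambda$ is an \emph{obligation}.
An \emph{item} $(r,\mu)\in O$ permits the current call to end in state $r$, with $\mu$ being the join of the labels from now on.
Initially $O=\emptyset$.
Let $\lambda^{-1}O=\{(r,\mu)\mid(r,\lambda\lor\mu)\in O\}$.
A round is played as follows.
\begin{itemize}
\item If the owner of $q$ chooses an ordinary rule with label $\lambda$, it is executed on $\gamma$, and Eve chooses a new obligation $O'\subseteq\lambda^{-1}O$. The round has label $\lambda$.
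\item If the rule is $\pop_m$ with new state $r$, the play ends, and Eve loses unless $(r,0)\in O$.
\item If the rule is $\push_m$ with new state $q'$, Eve declares a set $C\subseteq Q\times\Lambda$, and for each $(r,\lambda)\in C$ a set $O_{r,\lambda}\subseteq\lambda^{-1}O$.
Adam either \emph{skips} the call, choosing $(r,\lambda)\in C$ and moving to $(r,O_{r,\lambda},\gamma)$ with label $\lambda$, or \emph{enters} it, moving to $(q',C,\gamma)$ with label $0$.
\end{itemize}

The labels of $\Pp^\flat$ do not show the costs accumulated while returning from many nested calls.
To account for these, each round creates \emph{links} from items of the old obligation to items of the new one.
An ordinary or skipping round with label $\lambda$ links $(r,\lambda\lor\mu)$ to $(r,\mu)$, with cost $0$, for each $(r,\mu)$ in the new obligation.
An entering round links $(r',\lambda\lor\mu)$ to $(r,\lambda)$, with the cost of $\mu$, for all $(r,\lambda)\in C$ and $(r',\mu)\in O_{r,\lambda}$.
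A \emph{thread} is a finite path of links from consecutive rounds.
A play of $\Pp^\flat$ is $n$-winning if Eve does not lose at a pop or by an undefined operation, the parity condition holds when the play is infinite, and both the costs of the labels and the costs along every thread have value at most $n$.

\begin{claim}\label{cl:complete}
If Eve $n$-wins $\Pp$, where $n\geq1$, then she $(n+1)^k$-wins $\Pp^\flat$.
\end{claim}

\begin{proof}
As usual for hierarchical counters~\cite{ColcombetLoding}, we order valuations lexicographically, here by reading them as numbers in base $B=n+1$.
Let costs act on numbers by
\[
h\odot 2j=\lfloor h/B^j\rfloor B^j,\qquad h\odot(2j+1)=(\lfloor h/B^j\rfloor+1)B^j\qquad(j\geq0),
\]
and extend this to sequences of costs.
A cost $a\leq2j+1$ never decreases $\lfloor h/B^j\rfloor$, and $a=2j+1$ increases it.
This gives the first two of the following properties:
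\begin{enumerate}
\item[(a)] $h\odot v\geq h\odot\max(v)$ for every nonempty sequence $v$ of costs;
\item[(b)] if $h_0,\dots,h_l<B^k$ and $h_i\geq h_{i-1}\odot a_i$ for all $i$, then $a_1\dots a_l$ has value below $B^k$;
\item[(c)] if $v$ has value at most $n$, then $0\odot v<B^k$.
\end{enumerate}
Property (c) holds because the digits of $0\odot v$ are the counter values.

Let $\sigma$ be an $n$-winning strategy in $\Pp$; all histories below are consistent with $\sigma$.
A \emph{completion} of a history $\rho$ is an extension of $\rho$ that ends at the first moment when the order-$m$ stack is shorter than after $\rho$.
Its outcome consists of its last state and the join of the labels added to $\rho$.
Let $O(\rho)$ be the set of these outcomes.
For $\iota\in O(\rho)$, let $H_\rho(\iota)$ be the maximum of $0\odot v$, where $v$ ranges over the entire cost sequences of the completions of $\rho$ with outcome $\iota$.
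By (c), this number is below $B^k$.

While playing $\Pp^\flat$, Eve maintains a history $\rho$ of $\Pp$ such that the current position consists of the last state of $\rho$, the obligation $O(\rho)$, and the topmost order-$(m-1)$ stack.
In an ordinary round she follows $\sigma$ and extends $\rho$ by the chosen rule.
At a $\pop_m$ she does not lose, because this pop completes $\rho$.
At a $\push_m$, let $\rho'$ be $\rho$ followed by the push.
She declares $C=O(\rho')$.
For every $\iota\in C$ she fixes a completion $\rho_\iota$ of $\rho'$ with outcome $\iota$ that attains $H_{\rho'}(\iota)$, and declares $O_\iota=O(\rho_\iota)$.
She continues with $\rho'$ if Adam enters, and with $\rho_\iota$ if he skips.
The required inclusions hold because, after an ordinary or skipping round, every completion of the new history is a completion of $\rho$.

The labels of the resulting play arise from those of a play, or history, consistent with $\sigma$ by replacing finite factors with their joins.
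This preserves the parity condition and does not increase the value.
Next, consider a link of cost $a$ from $\iota$ to $\iota'$, in a round that leads from $\rho$ to $\tilde\rho$.
We have
\[
H_\rho(\iota)\geq H_{\tilde\rho}(\iota')\odot a .
\]
For an ordinary or skipping round, this is because a completion of $\tilde\rho$ with outcome $\iota'$ is a completion of $\rho$ with outcome $\iota$.
For an entering round, write $\iota=(r',\lambda\lor\mu)$ and $\iota'=(r,\lambda)$.
A completion of $\rho_{\iota'}$ with outcome $(r',\mu)$ is a completion of $\rho$ with outcome $\iota$, and the inequality follows from (a) and the choice of $\rho_{\iota'}$.
Reading a thread backwards and applying (b), we see that its value is below $B^k$.
\end{proof}

\begin{claim}\label{cl:sound}
If Eve $n$-wins $\Pp^\flat$, then she $2^{(n+1)(n+3)}$-wins $\Pp$.
\end{claim}

\begin{proof}
Let $\sigma$ be an $n$-winning strategy in $\Pp^\flat$.
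With a history $\rho$ of $\Pp$ we associate the \emph{reduced history} $\rho^\flat$.
In it Adam enters the calls that are unfinished in $\rho$ and skips the maximal finished ones, choosing their actual outcomes, while Eve's declarations come from $\sigma$.
After $\rho$, Eve chooses the rule that $\sigma$ chooses after $\rho^\flat$.

By induction, $\rho^\flat$ is a legal history consistent with $\sigma$.
Only a $\pop_m$, say with new state $r$, needs an argument.
Since $\sigma$ is winning, $(r,0)$ is in the current obligation.
The obligation is empty outside all calls, so the pop is defined.
Going backwards through the inclusions $O'\subseteq\lambda^{-1}O$, we obtain:
\begin{itemize}
\item[$(\star)$] At each moment of a call ending in state $r$, outside its subcalls, the obligation contains $(r,\mu)$, where $\mu$ is the join of the labels in the rest of the call.
\end{itemize}
In particular the outcome of the call belongs to the declared set $C$, so Adam may skip it.

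Consider an infinite play consistent with this strategy.
Entering its unfinished calls and skipping its maximal finished ones gives an infinite play consistent with $\sigma$, with the same largest priority occurring infinitely often.
So the parity condition holds.

To bound the value, take a finite factor $v$ of the play with $L\geq1$ moves of an odd cost $a$ and no larger cost.
Form an ordered tree whose leaves are these $L$ moves, and whose inner nodes are a root together with all calls containing some of them, arranged by inclusion.
Walk down from the root, always to a child with the most leaves.
At a node with $j$ children the number of leaves drops by a factor of at most $j\leq2^{j-1}$.
Hence we obtain a branch $u_0,u_1,\dots,u_{e+1}$, from the root $u_0$ to a leaf $u_{e+1}$, whose nodes have at least $\log_2L$ siblings in total.
We bound the number of these siblings.

Every left sibling is a single round of the history reduced at the time of $u_{e+1}$.
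Everything from the second of them up to $u_{e+1}$ lies inside $v$.
So all left siblings but the first give rounds of cost exactly $a$, with no larger cost between them, and there are at most $n+1$ left siblings in total.
In the same way each single $u_i$ has at most $n+1$ right siblings: consider the history reduced just before the last of them begins.

Call $i\in\{0,\dots,e\}$ \emph{active} if $u_{i+1}$ has a right sibling.
Suppose that there is an active index, and let $i_0$ be the least one.
Then the calls $u_{i_0+1},\dots,u_e$ all end inside $v$; let $(r_i,\lambda_i)$ be the outcome of $u_i$.
For $i_0<i<e$, let $\mu_i$ be the join of the labels between the end of $u_{i+1}$ and the end of $u_i$, and let $a_i$ be its cost.
Then $a_i\leq a$, with equality if $i$ is active.
In the history reduced at the time of $u_{e+1}$, the items given by $(\star)$ for $u_i$ form a path of links of cost $0$.
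This path leads from $(r_i,\lambda_i)$ to $(r_i,\lambda_{i+1}\lor\mu_i)$, just before $u_{i+1}$ is entered.
Applying $(\star)$ just after the end of $u_{i+1}$ gives $(r_i,\mu_i)\in O_{r_{i+1},\lambda_{i+1}}$.
So the path continues by a link of cost $a_i$ to $(r_{i+1},\lambda_{i+1})$.
Thus $a_{i_0+1},\dots,a_{e-1}$, interleaved with zeros, are the costs along one thread, and at most $n$ of them equal $a$.
Counting also $i_0$ and $e$, at most $n+2$ indices are active.

Altogether $\log_2L\leq(n+1)+(n+2)(n+1)=(n+1)(n+3)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
By Claims~\ref{cl:complete} and~\ref{cl:sound}, the games $\Pp$ and $\Pp^\flat$ have the same winner.
We turn $\Pp^\flat$ into a pushdown game of order $m-1$.
Add one more item, linked to itself in every round with the cost of that round's label.
The bound on the labels then becomes a bound on threads.
Consider the layered graph whose vertices are pairs $(\iota,a)$ of an item and an odd cost.
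A link of cost $b$ from $\iota$ to $\iota'$ gives an edge from $(\iota,a)$ to $(\iota',a)$ for every odd $a\geq b$, marked if $a=b$.
This graph has width $\poly(s)$, and its weight is the supremum of the values of threads.

We run the transducer of Lemma~\ref{lem:safra} on this graph, and label each round by the output of the transducer and the original priority.
Auxiliary moves inside a round get label $0$, and finished plays go to a winning or a losing sink.
By Lemma~\ref{lem:safra} the winner does not change.
A state of the new game stores a state or rule of $\Pp$, an obligation, possibly a declaration, and a state of the transducer.
There are $2^{\poly(s)}$ such states.
The priorities are unchanged, and the costs are at most twice the width.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Safety makes no difference for the decidability of MSO properties, but for B-automata it separates a decidable problem from an undecidable one, already at order $2$.
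Two questions remain.
First, we do not know whether downward closures of tree languages are computable for unsafe schemes, which was also asked in~\cite{BCCP}.
Theorem~\ref{thm:diagonal} shows only that this cannot be achieved by solving the diagonal problem in general.
Second, for safe schemes and an unbounded number of non-hierarchical counters, our upper and lower bounds differ by one exponential.

\begin{thebibliography}{99}\small

\bibitem{BadylParys} A.~Badyl, P.~Parys. Extending the WMSO+U logic with quantification over tuples. In \emph{CSL}, 2024.

\bibitem{BCCP} D.~Barozzini, L.~Clemente, T.~Colcombet, P.~Parys. Cost automata, safe schemes, and downward closures. \emph{Fundamenta Informaticae} 188(3):127--178, 2022. arXiv:2004.12187.

\bibitem{BPW} D.~Barozzini, P.~Parys, J.~Wr\'oblewski. Unboundedness for recursion schemes: A simpler type system. In \emph{ICALP}, 2022.

\bibitem{BCKPV} A.~Blumensath, T.~Colcombet, D.~Kuperberg, P.~Parys, M.~Vanden Boom. Two-way cost automata and cost logics over infinite trees. In \emph{CSL-LICS}, 2014.

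\bibitem{BGG} E.~B\"orger, E.~Gr\"adel, Y.~Gurevich. \emph{The Classical Decision Problem}. Springer, 1997.

\bibitem{CachatWalukiewicz} T.~Cachat, I.~Walukiewicz. The complexity of games on higher order pushdown automata. arXiv:0705.0262, 2007.

\bibitem{ChatterjeeFijalkow} K.~Chatterjee, N.~Fijalkow. Infinite-state games with finitary conditions. In \emph{CSL}, 2013.

\bibitem{CPSW} L.~Clemente, P.~Parys, S.~Salvati, I.~Walukiewicz. The diagonal problem for higher-order recursion schemes is decidable. In \emph{LICS}, 2016.

\bibitem{Colcombet} T.~Colcombet. The theory of stabilisation monoids and regular cost functions. In \emph{ICALP}, 2009.

\bibitem{ColcombetFijalkow} T.~Colcombet, N.~Fijalkow. The bridge between regular cost functions and omega-regular languages. In \emph{ICALP}, 2016.

\bibitem{ColcombetLoding} T.~Colcombet, C.~L\"oding. Regular cost functions over finite trees. In \emph{LICS}, 2010.

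\bibitem{GK} Y.~Gurevich, I.~Koryakov. Remarks on Berger's paper on the domino problem. \emph{Siberian Mathematical Journal} 13:319--321, 1972.

\bibitem{HKO} M.~Hague, J.~Kochems, C.-H.~L.~Ong. Unboundedness and downward closures of higher-order pushdown automata. In \emph{POPL}, 2016.

\bibitem{KNU} T.~Knapik, D.~Niwi\'nski, P.~Urzyczyn. Higher-order pushdown trees are easy. In \emph{FoSSaCS}, 2002.

\bibitem{KobeleSalvati} G.~M.~Kobele, S.~Salvati. The IO and OI hierarchies revisited. \emph{Information and Computation} 243:205--221, 2015.

\bibitem{MMZ} R.~Mandel, C.~Mascle, G.~Zetzsche. The complexity of downward closures of indexed languages. arXiv:2601.19466, 2026.

\bibitem{Ong} C.-H.~L.~Ong. On model-checking trees generated by higher-order recursion schemes. In \emph{LICS}, 2006.

\bibitem{ParysDiagonal} P.~Parys. The complexity of the diagonal problem for recursion schemes. In \emph{FSTTCS}, 2017.

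\bibitem{ParysHomogeneous} P.~Parys. Homogeneity without loss of generality. In \emph{FSCD}, 2018.

\bibitem{ParysWMSOU} P.~Parys. Recursion schemes and the WMSO+U logic. In \emph{STACS}, 2018.

\bibitem{ParysCollapse} P.~Parys. On the expressive power of higher-order pushdown systems. \emph{Logical Methods in Computer Science} 16(3), 2020.

\bibitem{Piterman} N.~Piterman. From nondeterministic B\"uchi and Streett automata to deterministic parity automata. In \emph{LICS}, 2006.

\bibitem{PitermanPnueli} N.~Piterman, A.~Pnueli. Faster solutions of Rabin and Streett games. In \emph{LICS}, 2006.

\bibitem{Uezato} Y.~Uezato. Unsafe higher-order recursion schemes can generate non-context-sensitive word languages. arXiv:2612.15314, 2026.

\bibitem{VandenBoom} M.~Vanden Boom. Weak cost monadic logic over infinite trees. In \emph{MFCS}, 2011.

\bibitem{Walukiewicz} I.~Walukiewicz. Pushdown processes: Games and model-checking. \emph{Information and Computation} 164(2):234--263, 2001.

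\bibitem{XiaoSun} M.~Xiao, Y.~Sun. Tree equivalence of higher-order recursion schemes is undecidable. arXiv:2610.39678, 2026.

\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:safra}}\label{app}

We use Safra trees whose nodes are ordered by age, as in Piterman~\cite{Piterman}.

\paragraph{The transducer.}
A state is a tree whose nodes carry subsets of $\{1,\dots,w\}$.
The root carries the full set, and siblings carry disjoint sets.
The set of any other node strictly contains the union of the sets of its children.
So there are at most $w$ non-root nodes.
They are ranked by age, the oldest having rank $1$.
Initially there is only the root.
On reading $(E,F)$, the transducer does the following.
\begin{enumerate}
\item Every node, with set $X$, gets a new child with set $F(X)$; new nodes are younger than all old ones. Unless the node is the root, its set becomes $E(X)$.
\item An element occurring in a node and in an older sibling of that node is removed from the node and from its descendants.
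\item Nodes with empty sets are deleted.
\item Proceeding top-down, every non-root node whose set equals the union of the sets of its children \emph{flashes}, and its proper descendants are deleted.
\end{enumerate}
Let $i$ be the least rank, before the step, of an old node that flashes or is deleted.
The output is $2(w-i)+1$ if this node flashes and $2(w-i)+2$ if it is deleted.
If there is no such node, the output is $0$.

\paragraph{The value is at most the weight.}
During a factor of the output containing nothing larger than $2(w-i)+1$, none of the $i$ oldest nodes is deleted.
Hence all occurrences of $2(w-i)+1$ in this factor are flashes of one node $x$.
Every element in a child of $x$ is reachable, by a path with a marked edge, from the set that $x$ had at its previous flash, or at its creation if it has not flashed yet.
At a flash this holds for all elements of $x$.
Concatenating such paths, $f$ flashes yield a path with at least $f$ marked edges.

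\paragraph{The weight is bounded in terms of the value.}
Suppose that the output has value $n\in\Nat$.
While a node keeps rank $i$, all outputs that are at least $2(w-i)+1$ are odd, and every flash of the node produces such an output.
There are fewer than $(n+1)^i$ of them in this period: the largest occurs at most $n$ times, and we argue inductively between its occurrences.
A node has at most $w$ different ranks during its life, so it flashes at most $M=w(n+1)^w$ times.

A path \emph{stays in} a node if each of its vertices belongs to the set of that node at the corresponding time.
Let $g_j$ be the supremum of the number of marked edges on paths staying in a node of depth $j$, with $g_{w+1}=0$.
Take a path staying in a node $x$ of depth $j$, and remove the at most $M$ edges at which $x$ flashes.
In each remaining piece, after the first marked edge, the path is always in some child of $x$.
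It can leave a child only for an older one, so it visits at most $w$ children, and the piece has at most $w(g_{j+1}+1)$ marked edges.
Therefore
\[
g_j\leq M+(M+1)\,w\,(g_{j+1}+1).
\]
Every path stays in the root, so the weight is $g_0$, which is bounded by a function of $n$ and $w$.\qed

\end{document}
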